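\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\pto}[1]{\textbf{#1}}
\newcommand{\Lf}{\mathfrak L(\rho,\mu)}
\newcommand{\ML}{\mathfrak{ML}(\rho,\mu)}
\newcommand{\im}{\mathfrak{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Isoperiodic leaves via the heat equation]{Isoperiodic leaves of the stratum $\Omega\mathcal M_1(1,1,-2)$ via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
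This paper gives a short proof of the theorem of Faraco, Tahar and Zhang that the isoperiodic fibers of $\Omega\mathcal M_1(1,1,-2)$ are connected, and that marking the zeros and filling in the punctures turns each of them into a Loch Ness monster surface with infinitely many cone points of angle $6\pi$. The heat equation gives one formula for the Euclidean structure of all leaves. An area inequality then shows that the filled leaf is the metric completion whenever the group of periods is discrete. When this group is not discrete, we show that the metric completion is not a surface, which corrects the original statement in that case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\mu=(1,1,-2)$. A point of the stratum $\Omega\mathcal M_1(\mu)$ is a pair $(X,\omega)$, where $X$ is a compact Riemann surface of genus one and $\omega$ is a meromorphic $1$-form with two simple zeros and a double pole. Labeling the zeros by $\pto B$ and $\pto W$ gives the \textit{marked stratum} $\mathcal H_1(\mu)$. The pole has no residue, so integration of $\omega$ defines the \textit{period character} $\textnormal H_1(X,\Z)\to\C$.

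Fix a reference torus $S$ and a non-trivial representation $\rho\colon\textnormal H_1(S,\Z)\to\C$. We say that $(X,\omega)$ \textit{realizes} $\rho$ if some orientation-preserving homeomorphism $S\to X$ pulls its period character back to $\rho$. The forms that realize $\rho$ make up the \textit{isoperiodic fibers}
\[
\Lf\subset\Omega\mathcal M_1(\mu)\qquad\text{and}\qquad\ML\subset\mathcal H_1(\mu),
\]
whose connected components are called \textit{leaves}. The relative period $w=\int_{\pto B}^{\pto W}\omega$ is a local coordinate on $\ML$, well defined up to a constant. Thus $dw$ is a translation structure on $\ML$, and $dw^2$ is a half-translation structure on $\Lf$. All distances on a leaf are measured in the path metric of $|dw|$.

\smallskip

\textit{Convention:} We fix a symplectic basis $\{\alpha,\beta\}$ of $\textnormal H_1(S,\Z)$ and write $u=\rho(\alpha)$, $v=\rho(\beta)$ and $\Gamma=\Z u+\Z v$. If $\Gamma$ is a lattice, $\rho$ is \textit{positive} or \textit{negative} according to the sign of $\im(\overline uv)$. Otherwise $\Gamma$ lies in a real line, and $\rho$ is \textit{arithmetic} if $\Gamma\cong\Z$ and \textit{non-arithmetic} if $\Gamma$ is dense in that line.

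\subsection{The leaves of $\Omega\mathcal M_1(1,1,-2)$}
We give new proofs of the main results of Faraco--Tahar--Zhang \cite[Theorems 1.1 and 1.3, Corollary 1.4]{FTZ}. The first concerns connectedness.

\begin{thm}\label{thm:Unique}
For every non-trivial $\rho$, the fiber $\Lf$ is non-empty and connected.
\end{thm}

\noindent The second describes the marked leaf. The \textit{Loch Ness monster} is the connected orientable surface with infinite genus and one end; these properties determine it up to homeomorphism \cite{Ri}.

\begin{thm}\label{thm:LochNess}
For every non-trivial $\rho$, the marked fiber $\ML$ is the complement of a closed discrete set in a translation surface $(\mathfrak S,dw)$ with the following properties.
\begin{enumerate}
\item $\mathfrak S$ is homeomorphic to the Loch Ness monster.
\item The form $dw$ has infinitely many zeros, all of order two. They correspond bijectively to the forms in $\Omega\mathcal M_1(2,-2)$ that realize $\rho$. The set $\mathfrak S\setminus\ML$ consists of these zeros and, if $\rho$ is positive or arithmetic, one regular point.
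\item If $\Gamma$ is discrete, then $\mathfrak S$ is the metric completion of $\ML$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:disk}
Exchanging $\pto B$ and $\pto W$ extends to an isometric involution of $\mathfrak S$. The quotient $\mathfrak D$ is biholomorphic to the unit disk and carries a quadratic differential with infinitely many simple zeros and at most one pole, which is simple. The leaf $\Lf$ is the complement of these singularities. If $\Gamma$ is discrete, its metric completion is $\mathfrak D$.
\end{cor}

\noindent In \cite{FTZ} the filled leaf $\mathfrak S$ is identified with the metric completion for every $\rho$. For non-arithmetic $\rho$, the description of $\mathfrak S$ given there is correct, and is reproved here, but this identification is false.

\begin{prop}\label{prop:wild}
If $\Gamma$ is not discrete, then the metric completion of $\ML$ contains a point with no planar neighborhood. In particular, it is not a surface.
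\end{prop}

\noindent So the hypothesis in Theorem~\ref{thm:LochNess}(3) is necessary, and it is the only change we make to the original statements. We do not treat the further results of \cite{FTZ} on Veech groups and on the shape of chambers.

\subsection{Structure of the proof}
The proof in \cite{FTZ} classifies the convex cores of the forms, describes the resulting chambers, and determines how they are glued, separately for the four types of $\rho$. We use no cores or chambers. The forms that realize $\rho$ are the differentials of the functions
\[
F(z,\tau)=uz+\frac{u\tau-v}{2\pi i}\,\frac{\theta'}{\theta}(z,\tau),\qquad\tau\in\HH,
\]
where $\theta$ is the odd theta function. The heat equation gives a one-line identity for $\partial_\tau F$, from which we read off $dw^2$ and the orders of its singularities. Completeness follows from the inequality $|u\tau-v|^2\le4\pi R^2\,\im\,\tau$, where $R$ is a $1$-Lipschitz function on the leaf.

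\subsection{Discussion on related works}
The parametrization of a leaf by $\tau$ is not new. It appears in \cite[\S9.1]{FTZ}, where it is used to study conformal geometry once the main theorems have been proved. In another language it goes back to Movasati's uniformization of the leaves of the Ramanujan vector field \cite{Mo}. Two further ingredients come from \cite{FTZ}: recognizing the Loch Ness monster as a branched double cover of a disk \cite[\S5]{FTZ}, and the slit surfaces of our \S\ref{sec:nonarith} \cite[\S8.2]{FTZ}. For the latter see also the cut diagrams of \cite{KLS}.

The model for describing a leaf by a quadratic differential on $\HH$ is McMullen's work on holomorphic forms of genus two \cite{Mc}, which also proves metric completeness of leaves of holomorphic forms. Formula \eqref{eq:dw} below is a variational formula of Rauch type; such formulas are applied to isoperiodic forms on elliptic curves in \cite{DS}. The functions $f_k$ of \S\ref{sec:foliation} occur in the theory of Painlev\'e VI, and the simplicity of their zeros for $u=0$ is recalled in \cite{CKL}. Lemma~\ref{lem:area} is an instance of the classical area principle for univalent functions. To our knowledge, the completeness argument of \S\ref{sec:complete} and Proposition~\ref{prop:wild} are new. No result of the papers just mentioned is used in the proofs.

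\subsection{Organization of the paper}
In \S\ref{sec:background} we recall the standard facts that we need. In \S\ref{sec:foliation} we prove Theorem~\ref{thm:Unique}, and all of Theorem~\ref{thm:LochNess} and Corollary~\ref{cor:disk} except completeness, which is proved in \S\ref{sec:complete}. Proposition~\ref{prop:wild} is proved in \S\ref{sec:nonarith} and is not used elsewhere.

\section{Elliptic curves and translation structures}\label{sec:background}

\subsection{The theta function}
For $\tau\in\HH$ let $E_\tau=\C/(\Z+\tau\Z)$, with half-periods $h_1=\frac12$, $h_2=\frac\tau2$ and $h_3=\frac{1+\tau}2$. Primes denote derivatives in $z$. The facts below are classical, see \cite[Chapters XX--XXI]{WW}. The function
\[
\theta(z,\tau)=\sum_{n\in\Z}\exp\Big(\pi i\big(n+\tfrac12\big)^2\tau+2\pi i\big(n+\tfrac12\big)\big(z+\tfrac12\big)\Big)
\]
satisfies the heat equation $4\pi i\,\partial_\tau\theta=\theta''$. Its logarithmic derivative $Z=\theta'/\theta$ is odd, and the poles of $Z$ are the lattice points, all simple and of residue $1$. We have
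\begin{equation}\label{eq:Z}
Z(z+1)=Z(z),\qquad Z(z+\tau)=Z(z)-2\pi i,\qquad 4\pi i\,\partial_\tau Z=Z''+2ZZ'.
\end{equation}
The last identity is the $z$-derivative of $4\pi i\,\partial_\tau\log\theta=Z'+Z^2$. Since $Z'+\wp$ does not depend on $z$, the differential equation of $\wp$ reads
\begin{equation}\label{eq:cubic}
(Z'')^2=-4\prod_{k=1}^3\big(Z'-Z'(h_k)\big).
\end{equation}
Finally, $Z'(z)=-\sum_{n\in\Z}\pi^2/\sin^2\pi(z+n\tau)$. With $p=e^{\pi i\tau}$, this gives as $\im\,\tau\to\infty$
\begin{equation}\label{eq:cusp}
Z'(h_1)=-\pi^2+O(p^2),\qquad Z'(h_2)=8\pi^2p+O(p^2),\qquad Z'(h_3)=-8\pi^2p+O(p^2).
\end{equation}

\subsection{Moving a zero}\label{ssec:move}
We recall the usual surgery that describes the coordinate $w$ near a point $(X,\omega)$ of $\ML$. For small $\varepsilon$, a primitive of $\omega$ presents the flat ball of radius $\varepsilon$ about $\pto W$ as the double cover of the disk $\{|\zeta|<\varepsilon\}$ branched at $0$. For $|t|<\varepsilon$, replace this ball by the double cover branched at $t$. The two covers agree over the annulus $\{|t|<|\zeta|<\varepsilon\}$, so we obtain a surface $(X_t,\omega_t)$ with the same absolute periods and with relative period $w+t$. Thus $t$ is a translation chart of $\ML$. We shall use two features of the construction.
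\begin{itemize}
\item[(a)] The complement in $X$ of the closed ball of radius $|t|$ about $\pto W$ embeds in $X_t$, preserving the forms.
\item[(b)] If $|t|,|t'|<\varepsilon/3$, then $X_{t'}$ is obtained from $X_t$ by the same surgery with parameter $t'-t$.
\end{itemize}

\section{Isoperiodic foliation of $\Omega\mathcal M_1(1,1,-2)$}\label{sec:foliation}

\subsection{Forms with prescribed periods}
For $\tau\in\HH$ define
\[
c=\frac{u\tau-v}{2\pi i},\qquad F=uz+cZ,\qquad\omega_\tau=F'\,dz,\qquad f_k(\tau)=F'(h_k)=u+c\,Z'(h_k).
\]
By \eqref{eq:Z}, the form $\omega_\tau$ on $E_\tau$ has periods $u$ and $v$ along the cycles $1$ and $\tau$. If $c\ne0$, then $F'$ is an even elliptic function of degree two with a double pole at $0$. Its zeros $\pm z_0$ coincide exactly when $z_0$ is a half-period. Hence $\omega_\tau$ has type $(1,1,-2)$ if $cf_1f_2f_3\neq0$, and type $(2,-2)$ if $c\ne0$ and some $f_k$ vanishes.

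\smallskip

\textit{Convention:} If $\rho$ is arithmetic, we choose the basis with $u=0$ unless stated otherwise, and we let $\mathfrak D$ be the unit disk with coordinate $s=e^{2\pi i\tau}$. In the other cases $\rho$ is injective, and we let $\mathfrak D=\HH$.

\begin{lem}\label{lem:param}
Every form of type $(1,1,-2)$ or $(2,-2)$ that realizes $\rho$ is isomorphic to some $(E_\tau,\omega_\tau)$ and has no non-trivial automorphism. The parameter $\tau$ is unique if $\rho$ is injective, and it is determined exactly modulo $\Z$ if $\rho$ is arithmetic.
\end{lem}

\begin{proof}
A form $(X,\omega)$ realizes $\rho$ if and only if $\textnormal H_1(X,\Z)$ has a symplectic basis with periods $(u,v)$. Such a basis identifies $X$ with a unique $E_\tau$, with the pole at $0$. The difference $\omega-\omega_\tau$ then has no periods, so it is the differential of an elliptic function with at most one simple pole. Such a function is constant, so $\omega=\omega_\tau$.

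If $\rho$ is injective, the basis is unique. If $u=0$, it is unique up to adding a multiple of the first vector to the second, which adds an integer to $\tau$. In both cases distinct bases give distinct values of $\tau$. An automorphism of $(X,\omega)$ preserves $\tau$, so it fixes the basis and the pole, and it is the identity.
\end{proof}

\subsection{The translation structure}
From \eqref{eq:Z} and $dc/d\tau=u/2\pi i$ we get $4\pi i\,\partial_\tau F=2uZ+c\,(Z''+2ZZ')$, that is,
\begin{equation}\label{eq:heat}
4\pi i\,\partial_\tau F=F''+2ZF'.
\end{equation}

\begin{prop}\label{prop:q}
Where $cf_1f_2f_3\ne0$, the relative period of $\omega_\tau$ satisfies $dw^2=q$, with
\[
q=-\frac{f_1f_2f_3}{\pi^2c}\,d\tau^2.
\]
\end{prop}

\begin{proof}
Let $\pto W=z_0$ and $\pto B=-z_0$. Since $F$ is odd, we may take $w=2F(z_0)$. As $F'(z_0)=0$, the chain rule and \eqref{eq:heat} give
\begin{equation}\label{eq:dw}
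\frac{dw}{d\tau}=2\,\partial_\tau F(z_0)=\frac{F''(z_0)}{2\pi i}.
\end{equation}
By \eqref{eq:cubic} we have $(F'')^2=-\frac4c\prod_k(F'-f_k)$, so $F''(z_0)^2=4f_1f_2f_3/c$.
\end{proof}

\subsection{Conical singularities}

\begin{prop}\label{prop:sing}
The differential $q$ defines a meromorphic quadratic differential on $\mathfrak D$. Its zeros are simple, and they are the points where $\omega_\tau$ has type $(2,-2)$. It has a simple pole at $\tau=v/u$ if $\rho$ is positive, a simple pole at $s=0$ if $\rho$ is arithmetic, and no other pole.
\end{prop}

\begin{proof}
The function $c$ vanishes in $\HH$ only when $\rho$ is positive, and then only at $v/u$. There $f_1=f_2=f_3=u\ne0$, so $q$ has a simple pole.

Suppose that $f_k(\tau)=0$. Then $c\neq0$, and $h_k$ is a double zero of the degree two function $F'$. Hence the other two functions $f_j$ do not vanish at $\tau$, and $F'(h_k)=F''(h_k)=0\ne F'''(h_k)$. Differentiating \eqref{eq:heat} in $z$ and evaluating at $h_k$ gives
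\[
4\pi i\,\frac{df_k}{d\tau}=F'''(h_k)\ne0.
\]
So $q$ has a simple zero at $\tau$.

If $u=0$, then $q=dw^2$ is invariant under $\tau\mapsto\tau+1$ by Lemma~\ref{lem:param}. By \eqref{eq:cusp}, near $s=0$ we have
\[
q=16\pi^2v^2p^2\big(1+O(p)\big)\,d\tau^2=-4v^2\big(1+o(1)\big)\,\frac{ds^2}{s}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:infinite}
Infinitely many forms in $\Omega\mathcal M_1(2,-2)$ realize $\rho$. Hence $q$ has infinitely many zeros in $\mathfrak D$.
\end{lem}

\begin{proof}
The first claim does not involve the basis, so for this proof we choose one with $u\ne0$. Let $\tau_n=2n+\frac i\pi\log n$. At $\tau=\tau_n+t$ we have $p=e^{\pi it}/n$ and $c/n\to u/\pi i$. By \eqref{eq:cusp},
\[
f_2(\tau_n+t)\longrightarrow u\,\big(1-8\pi i\,e^{\pi it}\big)
\]
locally uniformly in $t\in\C$. The limit is non-constant and has a zero. By Hurwitz's theorem, $f_2$ has a zero at bounded Euclidean distance from $\tau_n$ for all large $n$. The imaginary parts of these zeros tend to infinity, so the corresponding curves $E_\tau$ fall into infinitely many isomorphism classes.
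\end{proof}

\subsection{Topology of the leaves}
Let $\Sigma\subset\mathfrak D$ be the set of zeros and poles of $q$. It is closed, discrete and infinite.

\begin{proof}[Proof of Theorem~\ref{thm:Unique}]
By Lemma~\ref{lem:param} and Propositions~\ref{prop:q} and~\ref{prop:sing}, the map $\tau\mapsto(E_\tau,\omega_\tau)$ identifies $(\mathfrak D\setminus\Sigma,q)$ with $(\Lf,dw^2)$. The complement of a closed discrete set in a disk is non-empty and connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LochNess}, parts \textnormal{(1)} and \textnormal{(2)}]
The two labelings of the zeros of a form give distinct points of $\ML$, because the form has no automorphism. Exchanging them changes the sign of $dw$. So $\ML$ is the double cover of $\mathfrak D\setminus\Sigma$ defined by $\sqrt q$. Since $q$ has odd order at every point of $\Sigma$, this cover extends to a double cover of Riemann surfaces
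\[
\mathfrak F\colon\mathfrak S\longrightarrow\mathfrak D
\]
branched exactly over $\Sigma$. In particular $\mathfrak S$ is connected. The substitution $y=x^2$ turns $y\,dy^2$ into $(2x^2dx)^2$ and $dy^2/y$ into $(2\,dx)^2$. Thus $dw$ has a double zero over each zero of $q$ and a regular point over the pole. With Proposition~\ref{prop:sing} and Lemma~\ref{lem:infinite}, this proves (2).

Exhaust $\mathfrak D$ by closed disks $K_n$ whose boundaries avoid $\Sigma$. The annulus $\mathfrak D\setminus K_n$ contains a branch point, so its preimage is connected. Hence $\mathfrak S$ has one end. If $K_n$ contains $m\geq1$ branch points, then $\mathfrak F^{-1}(K_n)$ is connected, has Euler characteristic $2-m$, and has at most two boundary circles. Its genus is therefore at least $m/2-1$. As $m\to\infty$ with $n$, the genus of $\mathfrak S$ is infinite. This proves (1).
\end{proof}

\noindent The deck transformation of $\mathfrak F$ is the involution of Corollary~\ref{cor:disk}. So the corollary is also proved, apart from its last sentence.

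\section{Positive, negative and arithmetic leaves}\label{sec:complete}

\subsection{The radius of a form}
For $r>0$ let $U_r=\{|\zeta|>r\}\cup\{\infty\}$.

\begin{defn}
The \textit{radius} $R(X,\omega)$ is the infimum of those $r$ for which there is a holomorphic embedding $g\colon U_r\to X$ with $g^*\omega=d\zeta$.
\end{defn}

\noindent The radius is finite, because a primitive of $\omega$ has a simple pole and is therefore invertible near it. The radius does not depend on the labeling of the zeros.

\begin{lem}\label{lem:lip}
The function $R$ is $1$-Lipschitz on $\ML$, and hence on $\Lf$.
\end{lem}

\begin{proof}
Let $g\colon U_r\to X$ be as in the definition. Its image contains no zero of $\omega$, and it contains the open flat ball of radius $|\zeta|-r$ about each point $g(\zeta)$. So $g(U_{r+|t|})$ avoids the closed ball of radius $|t|$ about $\pto W$. By \S\ref{ssec:move}(a), the disk $U_{r+|t|}$ embeds in $X_t$, and we get $R(X_t)\le R(X)+|t|$. By \S\ref{ssec:move}(b), the same argument gives $|R(X_t)-R(X_{t'})|\le|t-t'|$ for all small $t$ and $t'$. A locally $1$-Lipschitz function is $1$-Lipschitz for the path metric.
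\end{proof}

\begin{lem}\label{lem:area}
If $c\neq0$, the radius $R$ of $(E_\tau,\omega_\tau)$ satisfies
\[
|u\tau-v|^2\le4\pi R^2\,\im\,\tau.
\]
\end{lem}

\begin{proof}
Let $g\colon U_r\to E_\tau$ be as in the definition. Since $U_r$ is simply connected, $g$ lifts to a map $\tilde g\colon U_r\to\C$ with $\tilde g(\infty)=0$. The function $F(\tilde g(\zeta))-\zeta$ is constant and $F(z)=c/z+O(z)$, so
\[
\tilde g(\zeta)=c\,\zeta^{-1}+\sum_{n\ge2}a_n\zeta^{-n}.
\]
Now compare areas for the metric $|dz|$. As $g$ is injective,
\[
\im\,\tau=\textnormal{area}(E_\tau)\ge\textnormal{area}\big(g(U_r)\big)=\frac{\pi|c|^2}{r^2}+\pi\sum_{n\ge2}\frac{n|a_n|^2}{r^{2n}}\ge\frac{|u\tau-v|^2}{4\pi r^2}.\qedhere
\]
\end{proof}

\subsection{Metric completion}

\begin{proof}[Proof of Theorem~\ref{thm:LochNess}\textnormal{(3)} and of the last sentence of Corollary~\ref{cor:disk}]
The flat metrics on $\mathfrak D$ and $\mathfrak S$ have only isolated cone points, so they induce the usual topologies. A path can be pushed off a discrete set at an arbitrarily small cost in length. Hence $\Lf\subset\mathfrak D$ and $\ML\subset\mathfrak S$ are dense isometric embeddings. It suffices to show that bounded subsets of $\mathfrak D$ are relatively compact. The same then holds in $\mathfrak S$, because $\mathfrak F$ is proper and does not increase distances, and both surfaces are complete.

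Let $B\subset\mathfrak D$ be an open metric ball. By Lemma~\ref{lem:lip}, $R$ is bounded on $B\setminus\Sigma$. By Lemma~\ref{lem:area}, there is a constant $C>0$ such that on $B\setminus\Sigma$
\begin{equation}\label{eq:bound}
|u\tau-v|^2\le C\,\im\,\tau.
\end{equation}
If $\Gamma$ is a lattice, then $u\ne0$ and $v/u\notin\R$. So \eqref{eq:bound} defines a closed bounded subset of $\C$ on which $\im\,\tau>0$, that is, a compact subset of $\HH=\mathfrak D$. If $\rho$ is arithmetic, then $u=0$, and \eqref{eq:bound} reads $|s|\le e^{-2\pi|v|^2/C}$. This again defines a compact subset of $\mathfrak D$. Since $B\setminus\Sigma$ is dense in $B$, the ball is relatively compact.
\end{proof}

\section{Non-arithmetic real leaves}\label{sec:nonarith}

\noindent When $v/u$ is real and irrational, \eqref{eq:bound} only confines $\tau$ to a horodisk based at $v/u$. We show that the Euclidean algorithm gives a path of finite length that leaves every compact set. After a rotation we may assume that $\Gamma\subset\R$.

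\subsection{Slit surfaces}
Let $\ell_1,\ell_2,\ell_3\ge0$, with at most one of them zero. Slit $(\C,d\zeta)$ along $[0,\ell_1+\ell_2+\ell_3]$. From left to right, divide the upper side into segments of lengths $\ell_1,\ell_2,\ell_3$, and the lower side into segments of lengths $\ell_3,\ell_2,\ell_1$. Gluing segments with the same index by translations, and adding the point at infinity, gives a form $S(\ell_1,\ell_2,\ell_3)$ on a torus with one double pole.

If all $\ell_j$ are positive, this form has two simple zeros, and each of the three segments joins one zero to the other. A basis of homology has periods $\ell_1+\ell_2$ and $\ell_2+\ell_3$, and $\pm\ell_2$ is a relative period. When one $\ell_j$ tends to $0$, the corresponding segment collapses and the zeros merge. This is the inverse of the standard surgery that breaks up a double zero \cite[\S4.2]{KZ}, so the family remains continuous there. The limits are the forms
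\[
S(a,b):=S(0,a,b)=S(a,0,b)=S(a,b,0)\in\Omega\mathcal M_1(2,-2).
\]
In every case the glued segments are the only saddle connections, because any other geodesic leaving a zero runs to infinity in the slit plane. Their total length $\ell_1+\ell_2+\ell_3$ is therefore an invariant of the form.

\subsection{Metric completion}

\begin{proof}[Proof of Proposition~\ref{prop:wild}]
Replacing $\{\alpha,\beta\}$ by $\{\beta,-\alpha\}$ at most three times, we may assume that $u,v>0$. The two saddle connections of $S(a,b)$ form a basis of homology, and their intersection number does not depend on $a$ and $b$. So one of $S(u,v)$ and $S(v,u)$ realizes $\rho$. Call it $S(a_0,b_0)$.

Suppose that $S(a_n,b_n)$ realizes $\rho$ and that $a_n/b_n$ is irrational. The family
\[
t\longmapsto S(a_n-t,\,t,\,b_n-t),\qquad0\le t\le\min(a_n,b_n),
\]
has constant absolute periods and relative period $\pm t$. It is thus a path $\gamma_n$ in $\mathfrak D$ of length $\min(a_n,b_n)$, which joins two zeros of $q$ and otherwise avoids $\Sigma$. It ends at $S(a_n-b_n,b_n)$ or at $S(a_n,b_n-a_n)$, and we call this endpoint $S(a_{n+1},b_{n+1})$. The ratio $a_{n+1}/b_{n+1}$ is again irrational, so the process never stops. Along the concatenation of the $\gamma_n$, the positive invariant $\ell_1+\ell_2+\ell_3$ decreases at unit speed. Hence this concatenation is injective, and its length is at most $a_0+b_0$.

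The preimage $\delta_n=\mathfrak F^{-1}(\gamma_n)$ is a simple closed curve in $\mathfrak S$. The curves $\delta_n$ and $\delta_{n+1}$ meet only at one ramification point. They cross there, because under $x\mapsto x^2$ the lifts of two arcs issuing from $0$ alternate. The sum of the lengths of the $\delta_n$ is finite, so these curves converge to a point of the metric completion of $\mathfrak S$, which is also that of $\ML$. Every neighborhood of this point contains two simple closed curves that cross exactly once. By the Jordan curve theorem, no such neighborhood is planar.
\end{proof}

\begin{rmk}
Incompleteness can also be seen directly when $u=1$ and $v=\phi=\frac{1+\sqrt5}2$. Multiplication by $\phi^{-2}$ preserves $\Gamma$ and acts on it with determinant one. Scaling all forms by $\phi^{-2}$ therefore maps $\mathfrak S$ onto itself and contracts distances by that factor. The orbit of a cone point is then a Cauchy sequence of distinct cone points, which cannot converge in $\mathfrak S$. This contraction belongs to the Veech group found in \cite[\S7]{FTZ}.
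\end{rmk}

\end{document}
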